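\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\defn}[1]{{\bf #1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wide}{wide}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Shellability of shard intersections and wide subcategories]{Shellability of shard intersection orders and lattices of wide subcategories}
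\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the shard intersection order of a hyperplane arrangement is shellable whenever its poset of regions is semidistributive. This covers all simplicial arrangements, hence all finite Coxeter groups. We also prove that the lattice of wide subcategories of every $\tau$-tilting finite algebra is shellable. These statements were known for the classical Coxeter types and for representation-directed algebras. Both follow from one theorem on intersections of convex cones.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Posets are finite throughout, and cones are closed, convex and polyhedral.}

A poset is \defn{shellable} if its maximal chains can be listed so that, for each chain $F$ after the first, every subset of $F$ lying in an earlier chain is contained in a subset of size $|F|-1$ lying in an earlier chain. The usual way to find such a list is lexicographic. EL-shellability implies CL-shellability, which implies shellability \cite{Bjo80,BW83}. A bounded graded shellable poset is Cohen--Macaulay over every field, and each of its open intervals has the homotopy type of a wedge of spheres of top dimension.

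A lattice is \defn{semidistributive} if $x\vee y=x\vee z$ implies $x\vee(y\wedge z)=x\vee y$, and dually. Two main sources of such lattices are the posets of regions of simplicial arrangements \cite{BEZ90,Rea03}, which include the weak orders of finite Coxeter groups, and the lattices of torsion classes of finite-dimensional algebras \cite{DIRRT23}. Chen and Segovia \cite{CS26} proved that a semidistributive lattice is shellable exactly when it is extremal, that is, when its length equals its number of join-irreducibles. This is a severe restriction. A weak order is shellable only if it is Boolean, and a finite lattice of torsion classes is shellable only if the algebra is brick-directed \cite{AIMP25}.

These lattices carry a second partial order. In a semidistributive lattice, each cover relation $x\lessdot y$ has a \defn{label} $\gamma(x\lessdot y)$, the minimum of $\{z\mid z\leq y,\ z\nleq x\}$; see \cite{FJN95} or \cite[Section 2]{CS26}. Attach to an element $y$ the set of labels that occur between $y$ and the meet of its lower covers. Comparing these sets by inclusion gives the \defn{core label order} \cite{Rea11,Muh19}. The main results of this paper say that, in both families above, this second order is always shellable, whether or not the lattice is extremal.

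For a simplicial arrangement, the core label order is Reading's \defn{shard intersection order} \cite{Rea11}. A choice of base region cuts the hyperplanes into cones called shards, and their intersections are ordered by reverse inclusion; see Figure~\ref{fig:shards} and Section~\ref{sec:shards}. The construction makes sense for any central arrangement. For a finite Coxeter group, it gives a lattice that contains the noncrossing partition lattice.

For a finite-dimensional algebra $A$, a full subcategory of $\modu A$ is \defn{wide} if it is closed under kernels, cokernels and extensions. The wide subcategories form a lattice $\wide A$ under inclusion. The algebra is \defn{$\tau$-tilting finite} if it has finitely many torsion classes, or equivalently finitely many bricks \cite{DIJ19,DIRRT23}. In that case $\wide A$ is the core label order of the lattice of torsion classes \cite{Eno23}.

Shellability of these posets has been established one family at a time. Athanasiadis, Brady and Watt \cite{ABW07} treated noncrossing partition lattices. Bancroft \cite{Ban11} treated the shard intersection order of the symmetric group, and Petersen \cite{Pet13} that of all classical types, using combinatorial models. Barnard and Hanson \cite{BH22} treated $\wide A$ for representation-directed algebras. As far as we know, the general question was open, already for the Coxeter groups of type $E$. We settle it in both settings.

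\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,every node/.style={font=\small}]
\draw[thick] (-1,-1.73)--(1,1.73) node[above]{$D_1$};
\draw[thick] (1,-1.73)--(-1,1.73) node[above]{$D_2$};
\draw[thick,blue] (-0.25,0)--(-2,0) node[left]{$D_3$};
\draw[thick,red] (0.25,0)--(2,0) node[right]{$D_4$};
\node at (0,-1.3) {$B$};
\node (V) at (7.5,-1.6) {$\mathbb{R}^2$};
\node (Z) at (7.5,1.6) {$\{0\}$};
\foreach \i/\x in {1/5.4,2/6.8,3/8.2,4/9.6}{
  \node (d\i) at (\x,0) {$D_\i$};
  \draw (V)--(d\i)--(Z);
}
\end{tikzpicture}
\caption{The four shards of type $A_2$ and their intersection order. The weak order of this type is a hexagon, which is not shellable.}
\label{fig:shards}
\end{figure}

\begin{theorem}\label{thm:shards}
Let $\cA$ be a central real hyperplane arrangement whose poset of regions, for some chosen base region, is a semidistributive lattice. Then the corresponding shard intersection order is graded and CL-shellable. More generally, for every congruence of this lattice, the poset of intersections of the shards not removed by the congruence is graded and CL-shellable.
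\end{theorem}

\begin{theorem}\label{thm:wide}
For every $\tau$-tilting finite algebra $A$ over a field, the lattice $\wide A$ is graded and CL-shellable.
\end{theorem}

Theorem~\ref{thm:shards} applies to every simplicial arrangement with any base region. Cambrian congruences give back the noncrossing partition lattices \cite[Section 8]{Rea11}. The earlier results cited above produce EL-labelings, and we do not know whether EL-labelings exist in the generality of Theorems~\ref{thm:shards} and~\ref{thm:wide}.

Both theorems come from a statement in convex geometry. A \defn{wall} in a finite-dimensional real vector space $V$ is a cone of codimension one. Given walls $D_1,\dots,D_m$, let $\Psi$ be the lattice of all their intersections, including $V$, ordered by reverse inclusion.

\begin{theorem}\label{thm:walls}
Suppose that the following two conditions hold.
\begin{itemize}
\item[(W1)] Every facet of a wall $D_i$ is contained in a wall $D_h$ with $h<i$ and $\Span D_h\neq\Span D_i$.
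\item[(W2)] If $C,E\in\Psi$ and $E\subsetneq C$, then $\dim E<\dim C$.
\end{itemize}
Then $\Psi$ is graded by codimension and CL-shellable.
\end{theorem}

Section~\ref{sec:walls} proves Theorem~\ref{thm:walls} and gives a formula for the M\"obius function. Section~\ref{sec:local} derives (W1) and (W2) from a condition that can be checked point by point. Section~\ref{sec:shards} verifies this condition for shards, using both semidistributive laws. Theorems~\ref{thm:shards} and~\ref{thm:wide} are proved in Section~\ref{sec:main}.

\section{Intersections of walls}
\label{sec:walls}

Let $P$ be a bounded graded poset. If $P$ has length at most one, we regard the only ordering of its atoms as recursive. Otherwise, an ordering $a_1,\dots,a_t$ of the atoms is a \defn{recursive atom ordering} if the following hold for every $j$.
\begin{itemize}
\item[(R1)] The interval $[a_j,\hat1]$ has a recursive atom ordering that begins with those of its atoms that lie above some $a_i$ with $i<j$.
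\item[(R2)] If $y$ lies above $a_j$ and above some $a_i$ with $i<j$, then some atom $z\leq y$ of $[a_j,\hat1]$ lies above some $a_k$ with $k<j$.
\end{itemize}
We use two results of Bj\"orner and Wachs \cite[Sections 3 and 4]{BW83}. First, $P$ is CL-shellable if and only if it has a recursive atom ordering. Second, as a consequence of the shellings of Bruggesser and Mani \cite{BM71}, the faces of a polytope ordered by reverse inclusion have a recursive atom ordering. Hence so does the poset $\mathcal{F}(C)$ of faces of a cone $C$, ordered by reverse inclusion.

In the rest of this section, the walls $D_1,\dots,D_m$ satisfy (W1) and (W2). We put $H_i=\Span D_i$, and we write $Z$ for the intersection of all the walls, which is the maximum of $\Psi$.

\begin{lemma}\label{lem:faces}
Every face of an element of $\Psi$ belongs to $\Psi$.
\end{lemma}

\begin{proof}
Let $G$ be a facet of $D_i$, and let $D_h$ be given by (W1). Then $\Span G=H_i\cap H_h$, so
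\[
G\subseteq D_i\cap D_h\subseteq D_i\cap\Span G=G .
\]
Thus $G\in\Psi$. A proper face of a wall is an intersection of facets of that wall, and a face of an intersection of walls is an intersection of faces of these walls.
\end{proof}

A cone $E$ contained in a cone $C$ either lies in a facet of $C$ or satisfies $\relint E\subseteq\relint C$. In the second case we say that $E$ is \defn{inner} in $C$. For $C,E\in\Psi$ with $E\subsetneq C$, define
\[
\lambda(C,E)=\min\{i\mid E\subseteq D_i \text{ and } C\not\subseteq D_i\}.
\]
The next lemma is the key step. It says that the first wall separating $E$ from $C$ behaves, inside $C$ and near $\relint E$, like a whole hyperplane.

\begin{lemma}\label{lem:key}
Let $C,E\in\Psi$ with $E\subsetneq C$ and $E$ inner in $C$. Put $i=\lambda(C,E)$ and $K=C\cap D_i$. Then $\dim K=\dim C-1$, the cone $E$ is inner in $K$, the cone $K$ is inner in $C$, and $\lambda(C,K)=i$.
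\end{lemma}

\begin{proof}
Let $\theta\in\relint E$ and $U=H_i\cap\Span C$. Consider a facet $G$ of $D_i$ that contains $\theta$. As $G$ is a face of $D_i$, it contains $E$. Choose $D_h$ for $G$ as in (W1). Since $E\subseteq D_h$ and $h<i$, the minimality of $i$ gives $C\subseteq D_h$. Therefore
\[
U\subseteq H_i\cap H_h=\Span G .
\]

Near $\theta$, the wall $D_i$ is defined inside $H_i$ by the inequalities of the facets that contain $\theta$. We have just seen that all of them are equalities on $U$. Moreover, $C$ coincides with $\Span C$ near $\theta$. Hence $K$ coincides with $U$ near $\theta$. It follows that $\theta\in\relint K$ and $\dim K=\dim U\geq\dim C-1$. Since $K\neq C$, condition (W2) gives $\dim K=\dim C-1$.

The point $\theta$ lies in the relative interiors of $E$, $K$ and $C$, which proves the two claims about inner cones. Finally, $\lambda(C,K)\leq i$ because $K\subseteq D_i$, and $\lambda(C,K)\geq i$ because $E\subseteq K$.
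\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
Let $E\subsetneq C$ be elements of $\Psi$. By Lemmas~\ref{lem:faces} and~\ref{lem:key}, some element of $\Psi$ of codimension one in $C$ contains $E$. Together with (W2), this shows that $\Psi$ is graded by codimension. It also shows that an atom $K$ of $[C,Z]$ is either a facet of $C$ or inner in $C$, and that in the second case $K=C\cap D_{\lambda(C,K)}$. In particular, distinct inner atoms have distinct values of $\lambda(C,\cdot)$.

Call an ordering of the atoms of $[C,Z]$ \defn{standard} if it lists first the facets of $C$, following a recursive atom ordering of $\mathcal{F}(C)$, and then the inner atoms $K$ by increasing $\lambda(C,K)$. Standard orderings exist. We prove by induction on $\dim C$ that every standard ordering is recursive; the case $C=V$ is the theorem. We may assume that $[C,Z]$ has length at least two.

Fix a standard ordering and an atom $K$. Say that $E\in\Psi$ with $E\subsetneq K$ is \defn{old} if it is contained in an atom that precedes $K$. By induction, it is enough to prove two statements:
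\begin{itemize}
\item[(a)] some standard ordering of the atoms of $[K,Z]$ begins with the old ones;
\item[(b)] every old element is contained in an old atom of $[K,Z]$.
\end{itemize}

Suppose first that $K$ is a facet of $C$. All earlier atoms are then facets, so an old element lies in a face $G\cap K$, where $G$ is an earlier facet. By (W2), the old atoms of $[K,Z]$ are exactly the facets of $K$ contained in an earlier facet of $C$. Now (a) follows from (R1) for $\mathcal{F}(C)$, and (b) follows from (R2) for $\mathcal{F}(C)$, applied to $G\cap K$.

Suppose next that $K$ is inner in $C$, and put $i=\lambda(C,K)$. We claim that, for $E\in\Psi$ with $E\subsetneq K$,
\begin{equation}\label{eq:old}
E\text{ is old}\iff E\text{ lies in a facet of }K,\text{ or }\lambda(K,E)<i .
\end{equation}
If $E$ lies in a facet of $C$, then it is old. It also lies in a facet of $K$, because $\relint K\subseteq\relint C$. So both sides of \eqref{eq:old} are true. We may therefore assume that $E$ is inner in $C$. Put $h=\lambda(C,E)$, and note that $h\leq i$.

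If $h<i$, then by Lemma~\ref{lem:key} the cone $C\cap D_h$ is an inner atom that contains $E$ and precedes $K$. Thus $E$ is old. The wall $D_h$ does not contain $C$, and $h<\lambda(C,K)$, so it does not contain $K$. Hence $\lambda(K,E)\leq h<i$, and both sides are true.

If $h=i$, then $E$ is inner in $K=C\cap D_i$ by Lemma~\ref{lem:key}. A wall of index less than $i$ that contains $E$ also contains $C$. Therefore $\lambda(K,E)\geq i$, and no earlier inner atom contains $E$. No facet of $C$ contains $E$ either. So both sides are false, and \eqref{eq:old} is proved.

By \eqref{eq:old}, the old atoms of $[K,Z]$ are all the facets of $K$, together with the inner atoms $N$ such that $\lambda(K,N)<i$. They come first in every standard ordering, which gives (a). For (b), let $E$ be old. If $E$ lies in a facet of $K$, that facet is old. Otherwise $E$ is inner in $K$ and $\lambda(K,E)<i$. Lemma~\ref{lem:key}, applied to $K$ and $E$, then gives an atom $N\supseteq E$ of $[K,Z]$ with $\lambda(K,N)<i$, and $N$ is old.
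\end{proof}

\begin{remark}
When all the walls are hyperplanes, there are no facets, and $\lambda$ is the classical labeling of a geometric lattice by least atoms \cite{Bjo80}. The proof above combines that labeling with the shellings of \cite{BM71}.
\end{remark}

We also obtain an analogue of Zaslavsky's count of regions \cite{Zas75}. For $C\in\Psi$, let $C^\circ$ be the set of points of $C$ that lie in no smaller element of $\Psi$. Let $r(C)$ be the number of connected components of $C^\circ$, and let $\mu$ be the M\"obius function of $\Psi$.

\begin{corollary}\label{cor:mobius}
For $C\in\Psi$, we have $r(C)=\sum_E|\mu(C,E)|$, where $E$ ranges over the linear subspaces of $C$ that belong to $\Psi$. In particular, if $C\neq Z$ and $Z$ is the largest linear subspace of $C$, then the open interval $(C,Z)$ has the homotopy type of a wedge of $r(C)$ spheres of dimension $\dim C-\dim Z-2$.
\end{corollary}

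\begin{proof}
Remove the inner atoms from $\relint C$ one at a time, in standard order. By \eqref{eq:old}, the relative boundary of an atom $K$ lies in earlier atoms. So $K$ meets each current convex component $O$ in an open and closed subset of $O\cap\Span K$. It either misses $O$ or cuts it into two convex pieces. Hence $C^\circ$ is a disjoint union of $r(C)$ convex sets that are open in $\Span C$.

Let $\chi$ be the Euler characteristic with compact support. Then $\chi(C^\circ)=(-1)^{\dim C}r(C)$. For a cone $E$, we have $\chi(E)=(-1)^{\dim E}$ if $E$ is a linear subspace, and $\chi(E)=0$ otherwise. Each element of $\Psi$ is the disjoint union of the sets $E^\circ$ that it contains, so M\"obius inversion gives $\chi(C^\circ)=\sum_{E\subseteq C}\mu(C,E)\chi(E)$. Finally, $(-1)^{\dim C-\dim E}\mu(C,E)\geq0$ by shellability.
\end{proof}

\section{A local criterion}
\label{sec:local}

For a cone $C$ and a point $\theta\in C$, let $C_\theta$ be the space of all $\eta\in V$ such that $\theta\pm\varepsilon\eta\in C$ for small $\varepsilon>0$. This is the span of the smallest face of $C$ containing $\theta$. We have $(C\cap C')_\theta=C_\theta\cap C'_\theta$ for $\theta\in C\cap C'$.

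Let $\cD$ be a finite set of walls, with lattice of intersections $\Psi$. Suppose that each $D\in\cD$ is equipped with a linear form $\alpha_D$ whose kernel is $\Span D$, and that some vector $v$ satisfies $\alpha_D(v)>0$ for all $D$. A wall $S\in\cD$ is \defn{simple at $\theta$} if $\theta\in\relint S$. We call $\cD$ \defn{locally simple} if the following hold for every $\theta\in V$.
\begin{itemize}
\item[(S1)] The forms $\alpha_S$ of the walls $S$ that are simple at $\theta$ are linearly independent.
\item[(S2)] If $\theta\in D\in\cD$, then $\alpha_D=\sum_S c_S\alpha_S$ with all $c_S\geq0$, the sum being over the walls that are simple at $\theta$, and $D_\theta=\bigcap_{c_S>0}\ker\alpha_S$.
\end{itemize}

\begin{lemma}\label{lem:propagation}
Let $\cD$ be locally simple, and let $G$ be a face of some $C\in\Psi$. If a wall $D\in\cD$ meets $\relint G$ and $\alpha_D$ vanishes on $G$, then $G\subseteq D$.
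\end{lemma}

\begin{proof}
Let $\theta\in D\cap\relint G$. Applying (S2) to the walls that contain $C$, we get
\[
\Span G=C_\theta=\bigcap_{S\in I}\ker\alpha_S
\]
for some set $I$ of walls that are simple at $\theta$. As $\alpha_D$ vanishes on this space, it is a linear combination of the $\alpha_S$ with $S\in I$. By (S1), this is the combination appearing in (S2). Hence $\Span G\subseteq D_\theta$, and $D$ contains a neighborhood of $\theta$ in $G$. So $D\cap\relint G$ is nonempty, open and closed in $\relint G$. It follows that $D$ contains $\relint G$, and therefore $G$.
\end{proof}

Let $\cD$ be locally simple, let $G$ be a facet of $D\in\cD$, and let $\theta\in\relint G$. Then $D_\theta=\Span G$ has codimension two. By (S1) and (S2),
\begin{equation}\label{eq:pair}
\alpha_D=c\,\alpha_S+c'\alpha_{S'}\qquad\text{with } c,c'>0,
\end{equation}
where $S$ and $S'$ are simple at $\theta$ and their forms are independent and vanish on $G$. By Lemma~\ref{lem:propagation}, both $S$ and $S'$ contain $G$. We call $\{S,S'\}$ a \defn{cutting pair} of $G$ in $D$. A subset $\cD'\subseteq\cD$ is \defn{closed} if it contains a cutting pair of each facet of each of its walls. The set $\cD$ itself is closed.

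\begin{proposition}\label{prop:local}
If $\cD'$ is a closed subset of a locally simple set $\cD$, then the lattice of intersections of the walls in $\cD'$ is graded by codimension and CL-shellable.
\end{proposition}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:walls}. Let $E\subseteq C$ be elements of $\Psi$ of the same dimension. A wall $D\supseteq E$ meets $\relint C$, and $\alpha_D$ vanishes on $C$. Thus $C\subseteq D$ by Lemma~\ref{lem:propagation}. Since $E$ is an intersection of walls, $C=E$. This proves (W2) for $\cD$, hence for $\cD'$.

Choose $u\in V$ generic, so that the slope $s(D)=\alpha_D(u)/\alpha_D(v)$ takes different values on walls with different spans. Number the walls of $\cD'$ by weakly increasing slope. Let $G$ be a facet of $D\in\cD'$, with a cutting pair $\{S,S'\}\subseteq\cD'$. By \eqref{eq:pair}, the slope $s(D)$ lies strictly between $s(S)$ and $s(S')$. So one of $S$ and $S'$ precedes $D$. It contains $G$ and spans a different hyperplane from $D$, which proves (W1).
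\end{proof}

\section{Shards}
\label{sec:shards}

Let $\cA$ be a central hyperplane arrangement in $V$. Its \defn{regions} are the closures of the components of its complement. Fix a base region $B$. For $H\in\cA$, choose a form $\alpha_H$ with kernel $H$ that is positive on the interior of $B$. For a region $R$, let $\Sep(R)$ be the set of hyperplanes separating $R$ from $B$. The \defn{poset of regions} $\Pos(\cA,B)$ orders the regions by inclusion of these sets. A hyperplane is \defn{basic} if it spans a facet of $B$. Every $\alpha_H$ is a nonnegative combination of the forms of the basic hyperplanes.

For $\theta\in V$, let $\cA_\theta$ be the subarrangement of hyperplanes containing $\theta$. For a subspace $X$, define $\cA_X$ in the same way. The base region of a subarrangement is always the one that contains $B$. We use the following facts from \cite{Ede84,BEZ90}.
\begin{itemize}
\item[(P1)] We have $R\lessdot R'$ if and only if $\Sep(R')$ is obtained from $\Sep(R)$ by adding one hyperplane $H$. In this case $R$ and $R'$ share a facet, which spans $H$.
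\item[(P2)] The regions containing $\theta$ form an interval of $\Pos(\cA,B)$. Their separating sets agree outside $\cA_\theta$, and intersecting them with $\cA_\theta$ gives an isomorphism from this interval to the poset of regions of $\cA_\theta$.
\item[(P3)] If $\Pos(\cA,B)$ is a lattice, then the forms of the basic hyperplanes are linearly independent.
\end{itemize}

Let $X$ be the intersection of two distinct hyperplanes of $\cA$. The arrangement $\cA_X$ has two basic hyperplanes, and each of its other hyperplanes is said to be \defn{cut} along $X$. The \defn{shards} of $H\in\cA$ are the closed regions into which $H$ is divided by the subspaces along which it is cut \cite{Rea03,Rea11}. A shard is a wall, and it is a union of facets of regions. The shard intersection order is the lattice $\Psi$ of this set of walls.

From now on, we assume that $\Pos(\cA,B)$ is a semidistributive lattice. By (P3), we can define $\supp H$ to be the set of basic hyperplanes whose forms occur in $\alpha_H$ with a positive coefficient. The first lemma is due to Reading \cite{Rea11,Rea16}, and we include a short proof.

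\begin{lemma}\label{lem:label}
All cover relations whose common facet lies in a given shard have the same label.
\end{lemma}

\begin{proof}
Let $D$ be a shard of $H$. Since $D$ is convex, it suffices to compare two facets of regions that lie in $D$ and share a face of codimension two in $V$. Let $X$ be the span of this face. The two facets lie on opposite sides of $X$ in $H$, so $H$ is not cut along $X$. Thus $H$ is basic in $\cA_X$. By (P2), the two cover relations can be written $R_0\lessdot R_1$ and $R_2\lessdot R_3$, where the separating sets of $R_0,R_1,R_2,R_3$ agree outside $\cA_X$ and meet $\cA_X$ in
\[
\emptyset,\qquad\{H\},\qquad\cA_X\setminus\{H\},\qquad\cA_X .
\]
The two labels $J_1$ and $J_3$ are the least regions below $R_1$ and below $R_3$, respectively, whose separating sets contain $H$. From $R_1\leq R_3$ we get $J_3\leq J_1$. Then $J_3\leq R_1$, so $J_1\leq J_3$.
\end{proof}

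\begin{lemma}\label{lem:span}
For every region $R$, there is a set $I$ of basic hyperplanes such that the forms $\alpha_H$ with $H\in\Sep(R)$ span the same space as the forms $\alpha_K$ with $K\in I$.
\end{lemma}

\begin{proof}
Let $I$ be any set of basic hyperplanes. Apply (P2) to a point in the relative interior of the face $B\cap\bigcap_{K\in I}K$. The top of the resulting interval is a region $T_I$ with
\[
\Sep(T_I)=\{H\in\cA\mid\supp H\subseteq I\}.
\]

We argue by induction along cover relations, starting from $R=B$ and $I=\emptyset$. Suppose that the statement holds for $R$ with the set $I$, and let $R\lessdot R'$ with $\Sep(R')=\Sep(R)\cup\{H\}$. We may assume that $I$ does not contain all basic hyperplanes. It is enough to find a basic hyperplane $K\notin I$ with $\supp H\subseteq I\cup\{K\}$, since then $I$ or $I\cup\{K\}$ works for $R'$.

Suppose that there is none. For each basic $K\notin I$, we have $R\leq T_{I\cup\{K\}}$ and $R'\nleq T_{I\cup\{K\}}$, so $R'\wedge T_{I\cup\{K\}}=R$. Let $T$ be the join of all these regions $T_{I\cup\{K\}}$. Semidistributivity gives $R'\wedge T=R$. But $\Sep(T)$ contains every basic hyperplane, so $T=-B$ is the maximum of the lattice. Hence $R'=R$, a contradiction.
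\end{proof}

Let $\Lambda(H)$ be the intersection of $H$ with all the subspaces along which $H$ is cut. It is contained in every shard of $H$.

\begin{lemma}\label{lem:lineality}
For every $H\in\cA$, we have $\Lambda(H)=\bigcap_{K\in\supp H}K$.
\end{lemma}

\begin{proof}
Suppose that $H$ is cut along $X$, and let $H'$ and $H''$ be the basic hyperplanes of $\cA_X$. Then $\alpha_H$ is a positive combination of $\alpha_{H'}$ and $\alpha_{H''}$, so $\supp H$ contains $\supp H'$ and $\supp H''$. Therefore $\bigcap_{K\in\supp H}K$ is contained in $H'\cap H''=X$. It is also contained in $H$. This proves one inclusion.

For the other, let $D$ be a shard of $H$, and let $J$ be the common label given by Lemma~\ref{lem:label}. Then $H\in\Sep(J)$, and $J\leq R'$ whenever $R\lessdot R'$ and $R\cap R'\subseteq D$. These regions $R'$ cover $D$. So for each $H'\in\Sep(J)$, the form $\alpha_{H'}$ is nonpositive on $D$, and hence vanishes on the linear subspace $\Lambda(H)\subseteq D$. Let $I$ be the set given by Lemma~\ref{lem:span} for $J$. Then $\Lambda(H)\subseteq\bigcap_{K\in I}K$. Since $H\in\Sep(J)$, we also have $\supp H\subseteq I$, and the result follows.
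\end{proof}

\begin{proposition}\label{prop:shards}
Give each shard $D$ of a hyperplane $H$ the form $\alpha_D=\alpha_H$. Then the set of all shards is locally simple.
\end{proposition}

\begin{proof}
Take $v$ in the interior of $B$, and let $\theta\in V$. By (P2), the poset of regions of $\cA_\theta$ is a semidistributive lattice, so (P3) and Lemma~\ref{lem:lineality} apply to $\cA_\theta$.

Let $D$ be a shard of $H$ that contains $\theta$. The space $D_\theta$ is the intersection of $H$ with the subspaces through $\theta$ along which $H$ is cut. These are exactly the subspaces along which $H$ is cut in $\cA_\theta$. By Lemma~\ref{lem:lineality}, the space $D_\theta$ is therefore the intersection of the hyperplanes in the support of $H$, computed in $\cA_\theta$.

In particular, $D$ is simple at $\theta$ if and only if $H$ is basic in $\cA_\theta$, and then $D$ is the only shard of $H$ containing $\theta$. Now (S1) is (P3) for $\cA_\theta$, and (S2) is the above description of $D_\theta$.
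\end{proof}

\section{Proofs of the main results}
\label{sec:main}

By the proof of Lemma~\ref{lem:label}, the cover relations belonging to a shard are linked by a sequence of pairs $R_0\lessdot R_1$ and $R_2\lessdot R_3$ with $R_1\wedge R_2=R_0$ and $R_1\vee R_2=R_3$. So a lattice congruence of $\Pos(\cA,B)$ contracts all of them or none of them. In the first case, we say that it \defn{removes} the shard \cite{Rea11}.

\begin{proof}[Proof of Theorem~\ref{thm:shards}]
The first statement follows from Propositions~\ref{prop:local} and~\ref{prop:shards}. For the second, it remains to check that the unremoved shards form a closed set. This is Reading's forcing rule \cite{Rea11,Rea16}, and the argument is as follows.

Let $G$ be a facet of a shard $D$ of $H$. Then $H$ is cut along $X=\Span G$. Choose $\theta\in\relint G$ with $\cA_\theta=\cA_X$. The cutting pair at $\theta$ consists of the shards through $\theta$ of the two basic hyperplanes of $\cA_X$. The regions containing $\theta$ form an interval $[x,y]$ made of two chains
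\[
x\lessdot a_1\lessdot\cdots\lessdot a_k\lessdot y
\qquad\text{and}\qquad
x\lessdot b_1\lessdot\cdots\lessdot b_k\lessdot y .
\]
The covers $x\lessdot a_1$ and $x\lessdot b_1$ belong to the two shards of the cutting pair. Since $H$ is not basic in $\cA_X$, some cover $a_j\lessdot a_{j+1}$ or $b_j\lessdot b_{j+1}$ belongs to $D$.

Suppose that a shard of the cutting pair is removed, say $x\equiv a_1$. Joining with $b_1$ gives $b_1\equiv y$, and then meeting with $a_k$ gives $x\equiv a_k$. Congruence classes are intervals, so all the covers $a_j\lessdot a_{j+1}$ and $b_j\lessdot b_{j+1}$ are contracted. Thus $D$ is removed.
\end{proof}

We turn to algebras. Let $A$ be a finite-dimensional algebra, and put $V=\Hom(K_0(\modu A),\mathbb{R})$. Following King \cite{Kin94}, a module $M$ is \defn{$\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\leq0$ for every submodule $N$. It is \defn{$\theta$-stable} if, in addition, $M\neq0$ and $\theta(N)<0$ for every nonzero proper submodule $N$. The $\theta$-semistable modules form a wide subcategory $\cW(\theta)$, whose simple objects are the $\theta$-stable modules.

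A \defn{brick} is a module whose endomorphism ring is a division ring. A \defn{semibrick} is a set of bricks with no nonzero morphisms between distinct members. The simple objects of a wide subcategory form a semibrick, up to isomorphism, and they determine the subcategory. The modules filtered by a given brick form a wide subcategory in which that brick is simple \cite{Rin76}. We need two known facts about a $\tau$-tilting finite algebra $A$.
\begin{itemize}
\item[(A1)] Every wide subcategory of $\modu A$ is equal to $\cW(\theta)$ for some $\theta\in V$ \cite{Yur18,BST19}.
\item[(A2)] The classes in $K_0(\modu A)$ of the members of a semibrick are linearly independent. Indeed, every semibrick is part of a two-term simple-minded collection, and the classes of such a collection form a basis \cite{Asa20}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
For each of the finitely many bricks $M$, let
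\[
D(M)=\{\theta\in V\mid M\text{ is $\theta$-semistable}\}.
\]
This is a polyhedral cone, because the submodules of $M$ have only finitely many classes in $K_0(\modu A)$. By (A1), the brick $M$ is $\theta_0$-stable for some $\theta_0$. Hence $D(M)$ spans the hyperplane $\theta(M)=0$, and no inequality $\theta(N)\leq0$ with $0\neq N\subsetneq M$ is an equality on all of $D(M)$. So $D(M)$ is a wall, and its relative interior is the set of $\theta$ for which $M$ is $\theta$-stable. By (A2), nonisomorphic bricks give different walls. Equip $D(M)$ with the form $\theta\mapsto\theta(M)$. All these forms are positive on the vector $v\in V$ that sends a module to its dimension.

We show that this set of walls is locally simple. The walls that are simple at $\theta$ come from the $\theta$-stable modules. These form a semibrick, so (S1) follows from (A2).

Let $\theta\in D(M)$. The class of $M$ is the sum of the classes of its composition factors in $\cW(\theta)$, which gives the expansion required in (S2). The space $D(M)_\theta$ consists of the $\eta\in V$ that vanish on every submodule $N\subseteq M$ with $\theta(N)=0$. These submodules are exactly the subobjects of $M$ in $\cW(\theta)$. The class of each of them is a sum of classes of composition factors of $M$ in $\cW(\theta)$. Conversely, each composition factor is the quotient of one of them by another. Thus $D(M)_\theta$ consists of the $\eta$ that vanish on all these composition factors, and (S2) holds.

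By Proposition~\ref{prop:local}, the lattice $\Psi$ of intersections of the walls $D(M)$ is graded and CL-shellable. It remains to identify $\Psi$ with $\wide A$. The relation $\theta\in D(M)$ defines a Galois connection between sets of bricks and subsets of $V$. Its closed subsets of $V$ are the elements of $\Psi$. Its closed sets of bricks are the sets of bricks of the intersections of subcategories $\cW(\theta)$. Such intersections are wide, and by (A1) every wide subcategory occurs. A wide subcategory is determined by its bricks. Therefore
\[
\cW\longmapsto\bigcap_{M\text{ a brick in }\cW}D(M)
\]
is an isomorphism from $\wide A$ onto $\Psi$.
\end{proof}

\end{document}
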